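\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Open Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sep}{^{\rm sep}}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}
\title{Frobenius-Closed Bases and the Module Structure of Function Fields
in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine all algebraic function fields $F|K$ of positive
characteristic, in any number of variables, that have a Frobenius-closed
basis. We show that $F/K$ is free over the ring of additive polynomials
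exactly when $K$ is perfect and relatively algebraically closed in $F$.
This settles two problems of F.-V.~Kuhlmann. Under the same condition, $F$
even has a basis closed under all integer powers. For imperfect $K$, we
show that every geometrically reduced affine algebra is the direct sum of a
finitely generated and a free module. Finally, for function fields of
smooth projective varieties with smooth Picard scheme, we decide when $F/K$
is a direct sum of finitely generated modules.
\end{abstract}

\section{Introduction}
In [Ku1], Kuhlmann showed that a function field $F|K$ in one variable has a
$K$-basis closed under the Frobenius, provided that $K$ is perfect of
characteristic $p>0$ and relatively algebraically closed in $F$. Such bases
yield normal forms for Artin--Schreier extensions, and they enter his proof
of the Generalized Stability Theorem [Ku2]. He asked whether the result
survives in several variables, and whether separability of $F|K$ can
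replace perfectness of $K$.

We will see that the first answer is yes, and that the second is no for
every function field over every imperfect field. Each answer leads to a
further question. Over a perfect field, can the basis be made closed under
all powers at once? Over an imperfect field, which part of the structure
remains? We will treat both.

The results are stated and compared with earlier work in
Section~\ref{sectres}. Section~\ref{sectmod} provides two lemmas on
modules. Bases are constructed in Sections~\ref{sectFc} and~\ref{sectpow},
and the last three sections deal with imperfect ground fields.

\section{Function fields as modules over the ring of additive polynomials}
\label{sectres}
By a {\bf function field} $F|K$ we mean a finitely generated extension of
transcendence degree at least $1$. The relative algebraic closure of $K$ in
$F$ is denoted by $K_0$. Unless we say otherwise, the characteristic is
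$p>0$.

The {\bf ring of additive polynomials} is the skew polynomial ring
$K[\varphi]$ with $\varphi c=c^p\varphi$ for $c\in K$. ``Module'' will mean
left $K[\varphi]$-module. Every commutative $K$-algebra is a module via
$\varphi f=f^p$, and $F/K$ denotes the quotient module. A $K$-basis $B$ of
$F$ is {\bf Frobenius-closed} if $b^p\in B$ for all $b\in B$.

\subsection{Freeness and the existence of bases}
Theorems 10 and 11 of [Ku1] say that in transcendence degree $1$,
condition a) below implies that a Frobenius-closed basis exists and that
$F/K$ is free. The two questions mentioned above are Open Problems 9 and 10
of that paper. We know of no earlier solution. Our main theorem answers
both.

\begin{theorem}\label{main}
For a function field $F|K$ of arbitrary transcendence degree, the following
are equivalent:
\sn a) $K$ is perfect and relatively algebraically closed in $F$;
\sn b) $F/K$ is a free $K[\varphi]$-module;
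\sn c) $F/K$ is a flat $K[\varphi]$-module;
\sn d) $F|K$ has a Frobenius-closed basis containing $1$;
\sn e) there is a set $S\subset F^\times$ such that the family
\[
1,\quad x^n\qquad(x\in S,\ n\in\Z\setminus\{0\})
\]
is a $K$-basis of $F$.
\sn In characteristic $0$, assertion e) holds for every function field.
\end{theorem}

Assertion e) goes beyond [Ku1] already in one variable. There, for
algebraically closed $K$, a basis closed under $q$-th powers is constructed
for each single $q>1$ (Lemma 26), while a basis closed under all positive
powers is obtained only for $K(x)$, from partial fractions. One cannot go
further and ask for closure under products: sending all basis elements to
$1$ would then define a $K$-algebra homomorphism $F\to K$.

If the basis is not required to contain $1$, the answer is as follows.

\begin{theorem}\label{class}
Take a function field $F|K$ and set $n=[K_0:K]$. The $K[\varphi]$-module
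$F/K_0$ is free if and only if $K$ is perfect. A Frobenius-closed basis of
$F|K$ exists if and only if $K$ is perfect and $K_0=K.\F_{p^n}$.
\end{theorem}

\begin{corollary}\label{isom}
If $F|K$ is a function field and $K$ is perfect, then $F$ is the direct sum
of $K_0$ and a free module of rank $\max\{|K|,\aleph_0\}$. Thus the module
$F$ depends only on $K_0$, up to isomorphism.
\end{corollary}

The proofs of Theorems~\ref{main} and~\ref{class} work for all finite
extensions of $K(T)$, where $T$ is a nonempty algebraically independent set
of any cardinality. Some finiteness condition is needed, though.

\begin{example}
The operator $1-\varphi$ is bijective on $xK[[x]]$. In a free module, no
nonzero element is divisible by all powers of $1-\varphi$. Hence $K((x))/K$
is never free.
\end{example}

The construction in [Ku1] prescribes principal parts by means of the
Riemann--Roch Theorem. We keep from it the idea of choosing basis elements
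one pole order at a time. But we only embed $F/K_0$ in the module of all
principal parts, and use that submodules of free modules are free. This is
the additive analogue of the classical proof that $F^\times/K_0^\times$ is
a free abelian group.

\subsection{What remains true over imperfect fields?}
The obstruction to freeness is visible in the rational function field.

\begin{example}\label{oest}
Take $t\in K\setminus K^p$ and $x$ transcendental over $K$. Since
$(a-b)^{p-1}=\sum_{i=0}^{p-1}a^{p-1-i}b^i$ in characteristic $p$, the
elements $u_i=x^{p-1-i}/(x^p-t)$ satisfy
\begin{equation}\label{eqoest}
u_0^p+tu_1^p+\dots+t^{p-1}u_{p-1}^p\;=\;u_{p-1}\;.
\end{equation}
\end{example}

Equation (\ref{eqoest}) defines the unirational wound unipotent group
studied by Oesterl\'e ([Oe], Chapter VI, \S5). Our next theorem shows that
in an affine algebra, all obstructions of this kind lie in one finitely
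generated summand.

\begin{theorem}\label{affine}
Take any field $K$ of characteristic $p>0$ and a finitely generated,
geometrically reduced commutative $K$-algebra $A$. Then $A$ is the direct
sum of a finitely generated and a free $K[\varphi]$-module.
\end{theorem}

The closest earlier result is Rosengarten's boundedness theorem for the
solutions of certain additive equations in such algebras ([Ro1], \S2). For
smooth curves with a rational point, Theorem~\ref{affine} is implicit in
his use of generalized Jacobians. Our proof uses instead a finiteness
argument that goes back to Rees [Re].

One may now hope that for a function field, $F/K$ is at least a direct sum
of finitely generated modules. In contrast to Corollary~\ref{isom}, this
depends on the geometry and on the degree of imperfection of $K$.

\begin{theorem}\label{imperf}
Assume that $[K:K^p]=p^e$ with $1\le e\le\infty$. Let $F$ be the function
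field of a smooth, projective, geometrically connected $K$-variety $X$ of
dimension $d\ge1$.
\sn a) If $\min\{d,e\}=1$, then $F/K$ is a submodule of $K$-codimension
$\dim H^1(X,\cO_X)$ in a direct sum of finitely generated modules.
\sn b) If $\min\{d,e\}\ge2$, or if the Picard scheme of $X$ has positive
dimension, then $F/K$ is not a direct summand of any direct sum of finitely
generated modules.
\sn Hence if the Picard scheme of $X$ is smooth, then $F/K$ is a direct sum
of finitely generated modules if and only if $\min\{d,e\}=1$ and
$H^1(X,\cO_X)=0$.
\end{theorem}

The last assertion follows from a) and b) because $H^1(X,\cO_X)$ is the
tangent space of the Picard scheme. For curves, the condition says that the
genus is $0$. For $F=K(x,y)$, it holds when $K$ is $\F_p(t)$ or
$\F_p((t))$, and it fails when $K=\F_p(s,t)$. The degree of imperfection
plays a comparable role in Rosengarten's rigidity theorem [Ro2], where
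groups of the type used in Section~\ref{sectlog} also appear.
Theorem~\ref{imperf} does not cover the following cases.

\begin{problem}
When is $F/K$ a direct sum of finitely generated modules if $e=1$ and the
Picard scheme of $X$ is non-reduced of dimension $0$? What happens if $K$
is imperfect and $F|K$ has no smooth projective model?
\end{problem}

\section{Free and flat modules}\label{sectmod}
From now on we write $R=K[\varphi]$. By a theorem of Ore, $R$ is a left
principal ideal domain ([O]; see [Ku1], Theorem 2). We will use the
following standard facts, mostly without mention.
\sn $\bullet$ Submodules of finitely generated modules are finitely
generated. Submodules of free modules of any rank are free ([L], \S2E).
\sn $\bullet$ If $M/N$ is free, then $M\simeq N\oplus M/N$.
\sn $\bullet$ If $M$ is the union of a well-ordered chain of submodules
which starts with $N$, is continuous at limits and has free successive
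quotients, then $M/N$ is free.
\sn
The submodule generated by a $K$-subspace $W$ is denoted by $RW$.

\begin{lemma}\label{crit}
Fix a basis $(c_\lambda)$ of $K|K^p$. Take $K$-subspaces $W\subseteq W'$ of
a module $M$. Assume that for all finite sums with $f_\lambda\in M$,
\[
\sum_\lambda c_\lambda\varphi f_\lambda\in W'\quad\Longrightarrow\quad
f_\lambda\in W\ \text{ for all }\lambda\;.
\]
Then $RW'/RW$ is free.
\end{lemma}
\begin{proof}
Every nonzero $r\in R$ can be written as
$a+\sum_\lambda c_\lambda\varphi s_\lambda$ with $a\in K$, $s_\lambda\in R$
and $\deg s_\lambda<\deg r$. It follows that every element of $RW$ has the
form $w+\sum_\lambda c_\lambda\varphi w_\lambda$ with $w\in W$ and
$w_\lambda\in RW$.

Choose a $K$-basis $(e_i)$ of $W'$ modulo $W'\cap RW$. It generates
$RW'/RW$. Suppose that there is a non-trivial relation
$\sum_i r_ie_i\in RW$, and take one with $\max_i\deg r_i$ minimal. Write
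\[
r_i=a_i+\sum_\lambda c_\lambda\varphi s_{i\lambda}\;,\qquad
\sum_i r_ie_i=w+\sum_\lambda c_\lambda\varphi w_\lambda
\]
as above. Then
\[
\sum_\lambda c_\lambda\varphi\Bigl(\sum_i s_{i\lambda}e_i-w_\lambda\Bigr)
\;=\;w-\sum_i a_ie_i\;\in\;W'\;.
\]
The hypothesis gives $\sum_i s_{i\lambda}e_i\in RW$ for each $\lambda$. By
minimality, all $s_{i\lambda}$ vanish. But then
$\sum_i a_ie_i\in W'\cap RW$, so all $a_i$ vanish too, a contradiction.
\end{proof}

\begin{lemma}\label{notflat}
If $F|K$ is a function field and $K$ is not perfect, then $F/K_0$ is not
flat.
\end{lemma}
\begin{proof}
Take $t\in K\setminus K^p$. Set $r_i=t^i\varphi$ for $0\le i<p-1$, and
$r_{p-1}=t^{p-1}\varphi-1$. Take $s_0,\dots,s_{p-1}\in R$, not all zero, of
maximal degree $m$, and let $a_i$ be the coefficient of $\varphi^m$ in
$s_i$. The coefficient of $\varphi^{m+1}$ in $\sum r_is_i$ is
$\sum t^ia_i^p\ne0$. So $(s_i)\mapsto\sum r_is_i$ is an injective
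homomorphism of right modules. Tensoring with a flat module $M$, we find
that $\sum r_im_i=0$ has only the trivial solution in $M$. But
Example~\ref{oest} provides a non-trivial solution in $F/K_0$.
\end{proof}

\section{Existence of Frobenius-closed bases}\label{sectFc}
In this section we prove Theorem~\ref{class} and most of
Theorem~\ref{main}. The first two lemmas will also be needed in
characteristic $0$, where we set $R=K$. In every characteristic, $\Z'$
denotes the set of integers that are nonzero in $K$. The valuation ring of
a valuation $v$ is written $\cO_v$.

\begin{lemma}\label{vals}
Every function field $F|K$ has a set $\cV$ of pairwise inequivalent
valuations, trivial on $K$ and with value group $\Z$, such that
\sn a) for each $f\in F^\times$, $vf=0$ for all but finitely many
$v\in\cV$;
\sn b) $\bigcap_{v\in\cV}\cO_v=K_0$;
\sn c) $|\cV|=|F|$.
\end{lemma}
\begin{proof}
Take a transcendence basis $T$. On $K(T)$, consider the valuations attached
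to the irreducible elements of $K[T]$, together with the negative of the
total degree. These satisfy a), b) and c) for $K(T)|K$. Each of them has
finitely many extensions to $F$, all discrete. Let $\cV$ consist of these
extensions, normalized. Then c) holds.

An element $f\in F$ has non-negative value under all extensions of a
valuation $w$ if and only if its minimal polynomial over $K(T)$ has
coefficients in $\cO_w$. This gives b). Applied to $f$ and $1/f$, it
gives a).
\end{proof}

\begin{lemma}\label{local}
Assume that $K$ is perfect, and take $v\in\cV$. Then $F/\cO_v$ is a free
$R$-module. If the values of the elements $y_i\in F$ are negative, pairwise
distinct and in $\Z'$, then the $y_i$ represent part of an $R$-basis.
\end{lemma}
\begin{proof}
In characteristic $0$ this is clear. In characteristic $p$, consider the
$K$-vector spaces
\[
G_n=\{f\mid vf\ge-n\}\,/\,\{f\mid vf>-n\}\qquad(n\ge1)\;.
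\]
The Frobenius induces injective semilinear maps $G_n\to G_{pn}$. As $K$ is
perfect, $\varphi G_n$ is a $K$-subspace of $G_{pn}$, and $\varphi$ sends
bases of $G_n$ to bases of $\varphi G_n$.

Choose $C_n\subset F$ representing a basis of $G_n$ if $p\nmid n$, and of
$G_n/\varphi G_{n/p}$ if $p\mid n$. We can do this in such a way that
$y_i\in C_n$ when $vy_i=-n$. By induction on $n$, the elements $c^{p^j}$
with $p^j\mid n$ and $c\in C_{n/p^j}$ represent a basis of $G_n$. Hence all
$c^{p^j}$ with $c\in\bigcup_n C_n$ and $j\ge0$ represent a $K$-basis of
$F/\cO_v$. This means that $\bigcup_n C_n$ represents an $R$-basis.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{class}]
By Lemma~\ref{vals}, the diagonal map is an embedding of modules
\[
F/K_0\;\longrightarrow\;\bigoplus_{v\in\cV}F/\cO_v\;.
\]
If $K$ is perfect, then the right hand side is free by Lemma~\ref{local},
and hence so is $F/K_0$. The converse follows from Lemma~\ref{notflat}.

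Assume that $K$ is perfect and $K_0=K.\F_{p^n}$. A normal basis of
$\F_{p^n}|\F_p$ has $n$ elements and spans $K_0$ over $K$. So it is a
Frobenius-closed basis of $K_0|K$. We adjoin the elements $c^{p^j}$,
$j\ge0$, where $c$ runs through representatives of an $R$-basis of $F/K_0$.
The result is a Frobenius-closed basis of $F|K$.

Conversely, take a Frobenius-closed basis $B$. Let $B_1$ be the set of
roots of unity in $B$, and $B_2=B\setminus B_1$. Their spans are
submodules, and $F=KB_1\oplus KB_2$. For $b\in B_2$, the elements
$b,b^p,b^{p^2},\dots$ are distinct. As $\varphi$ is injective, two such
sequences are disjoint unless one contains the other. Hence every finite
subset of $B_2$ generates a free module. It follows that $KB_2$ is flat and
torsion free.

The torsion elements of $F$ are precisely the elements algebraic over $K$.
We conclude that $KB_1=K_0$ and that $F/K_0\simeq KB_2$ is flat. By
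Lemma~\ref{notflat}, $K$ is perfect. Further, $\varphi$ permutes the
$n$-element set $B_1$. The sum over any orbit is fixed by $\varphi$ and so
lies in $\F_p$. As these sums are linearly independent, there is only one
orbit. Thus $B_1\subset\F_{p^n}$, and as $B_1$ has $n$ linearly independent
elements, it spans $\F_{p^n}$ over $\F_p$. Therefore $K_0=K.\F_{p^n}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{isom}]
Only the rank remains to be computed. Take $x\in F\setminus K_0$. The
powers $x^m$, $m\in\Z'$, are $R$-independent modulo $K_0$, so the rank is
infinite and equal to $\dim_KF$. This dimension is at most
$|F|=\max\{|K|,\aleph_0\}$. Equality holds since the elements $1/(x-a)$,
$a\in K$, are linearly independent.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}, first part]
By Theorem~\ref{class}, a) implies b), and b) implies c). A flat module
over a domain is torsion free, so c) forces $K_0=K$, and then a) follows
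from Lemma~\ref{notflat}. In the proof of Theorem~\ref{class}, $B$ contains
$1$ if and only if the single orbit $B_1$ is $\{1\}$. This shows that a)
and d) are equivalent. Clearly, e) implies d).
\end{proof}

\section{Bases closed under all powers}\label{sectpow}
It remains to prove assertion e). In this section, $F|K$ is a function
field which has characteristic $0$ or satisfies condition a) of
Theorem~\ref{main}. In both cases $K$ is perfect and $F/K$ is a free
$R$-module. For $S\subset F^\times$ we set
\[
M(S)\;=\;K+\sum_{x\in S,\ m\in\Z'}Rx^m\;.
\]
We call $S$ {\bf admissible} if the family $(x^m)_{x\in S,\,m\in\Z'}$ is
$R$-independent modulo $K$ and $F/M(S)$ is free. The empty set is
admissible. Assertion e) says that there is an admissible $S$ with
$M(S)=F$.

The idea is to write a missing element as $x-y+z$, in such a way that new
valuations detect all the other powers of $x$, $y$ and $z$.

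\begin{lemma}\label{step}
Take $v$ and $(y_i)$ as in Lemma~\ref{local}, and a submodule
$W\subseteq\cO_v$ such that $F/W$ is free. Then the $y_i$ represent part of
an $R$-basis of $F/W$.
\end{lemma}
\begin{proof}
By Lemma~\ref{local}, $F/W\simeq\cO_v/W\oplus F/\cO_v$, and the splitting
can be chosen to send the class of each $y_i$ in $F/\cO_v$ to its class in
$F/W$. The submodule $\cO_v/W$ of $F/W$ is free.
\end{proof}

A submodule $W$ of $F$ will be called {\bf small} if the set
$\{v\in\cV\mid W\not\subseteq\cO_v\}$ has cardinality less than $|F|$. By
Lemma~\ref{vals}, a small module lies in infinitely many $\cO_v$, and it
remains small when the powers of finitely many elements are adjoined.
Further, $M(S)$ is small if $|S|<|F|$.

\begin{lemma}\label{absorb}
Take a small submodule $W$ such that $F/W$ is free, and $0\ne f\in W$.
There are $x,y,z\in F^\times$ with $f=x-y+z$ such that the elements
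\[
x^m,\ y^m\quad(m\in\Z')\;,\qquad z^m\quad(m\in\Z',\ m\ne1)
\]
represent part of an $R$-basis of $F/W$.
\end{lemma}
\begin{proof}
Set $s=2p-1$ in characteristic $p$, and $s=2$ in characteristic $0$.
Choose distinct $v_1,v_2,v_3\in\cV$ whose rings contain $W$, with $v_3f=0$.
By the Approximation Theorem there is $x\in F$ with
\[
v_1x=-1\;,\qquad v_2x=1\;,\qquad v_3(f-x)=1\;.
\]
Set $g=f-x$. Choose two further valuations $v_4,v_5\in\cV$ whose rings
contain $W$ and in which $x$ and $g$ are units. Then choose $y\in F$ with
\[
v_3y=-s\;,\qquad v_4y=1\;,\qquad v_5(y+g)=1\;,
\]
and set $z=y+g$. We have $f=x-y+z$ and $v_3x=v_4z=v_5y=0$.

For $m\in\Z'$, $m\ge2$, we use $v_3(g/y)=s+1>0$ to compute
\[
v_3(z^m-y^m)\;=\;v_3y^m+v_3\bigl((1+g/y)^m-1\bigr)\;=\;-sm+s+1\;<\;0\;.
\]
These values are congruent to $1$ modulo $s$, whereas the values
$v_3y^m=-sm$ are divisible by $s$. So all of them are distinct. In
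characteristic $p$, both $-sm$ and $-sm+s+1$ are congruent to $m$ modulo
$p$. So all of them lie in $\Z'$.

Now we apply Lemma~\ref{step} five times, adjoining the following elements
to $W$ one row after the other (always $m\in\Z'$):
\[
\begin{array}{ll}
\text{using }v_1:\quad & x^m\ \ (m>0),\\
\text{using }v_2: & x^m\ \ (m<0),\\
\text{using }v_3: & y^m\ \ (m>0)\ \text{ and }\ z^m-y^m\ \ (m\ge2),\\
\text{using }v_4: & y^m\ \ (m<0),\\
\text{using }v_5: & z^m\ \ (m<0).
\end{array}
\]
In each row, the valuation ring contains $W$ and the elements of all
earlier rows, as required. Finally, replacing $z^m-y^m$ by $z^m$ is an
invertible change of basis.
\end{proof}

\begin{lemma}\label{extend}
If $S$ is admissible, $|S|<|F|$ and $f\in F$, then there is an admissible
$S'\supseteq S$ with $S'\setminus S$ finite and $f\in M(S')$.
\end{lemma}
\begin{proof}
Choose $f_1,\dots,f_k$ representing part of a basis of $F/M(S)$ such that
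$f$ lies in $W_0=M(S)+\sum_j Rf_j$. Then $W_0$ is small and $F/W_0$ is
free. For $j=1,\dots,k$, apply Lemma~\ref{absorb} to $W_{j-1}$ and $f_j$.
This yields $x_j,y_j,z_j$. Let $W_j$ be obtained from $W_{j-1}$ by
adjoining the powers listed in that lemma.

Then $F/W_k$ is free, and these powers together with the $f_j$ form a basis
of $W_k/M(S)$. Since $f_j=x_j-y_j+z_j$, we may exchange $f_j$ for $z_j$ in
this basis. So $S'=S\cup\{x_j,y_j,z_j\mid 1\le j\le k\}$ is admissible, and
$M(S')=W_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}, second part]
If $F$ is countable, we apply Lemma~\ref{extend} to its elements one after
the other, starting from $S=\emptyset$, and take the union.

Now let $F$ be uncountable. Here we must keep the quotient free at limit
stages. Fix representatives $(e_j)_{j\in J}$ of an $R$-basis of $F/K$. Call
an admissible set $S$ {\bf closed} if $M(S)=K+\sum_{i\in I}Re_i$ for some
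$I\subseteq J$. The union of a chain of closed sets is closed.

We claim that if $S$ is closed, $|S|<|F|$ and $j\in J$, then there is a
closed $S'\supseteq S$ with $S'\setminus S$ countable and $e_j\in M(S')$.
Use Lemma~\ref{extend} to build admissible sets
$S=S_0\subseteq S_1\subseteq\dots$ with finite differences. Let $I_n$
consist of $j$ and all indices that occur in the expansions of elements of
$M(S_n)$. Each $I_n\setminus I$ is countable. Running through these sets
diagonally during the construction, we can arrange that each $e_i$ with
$i\in\bigcup_n I_n$ lies in some $M(S_n)$. Then $S'=\bigcup_n S_n$ is
closed, with index set $\bigcup_n I_n$. This proves the claim.

Enumerate $J$ by ordinals less than $|F|$. Apply the claim by transfinite
induction, starting from $\emptyset$ and taking unions at limits. At stage
$\alpha$ the set has cardinality at most $|\alpha|+\aleph_0<|F|$, so the
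induction can proceed. The union $S$ of all stages is admissible and
satisfies $M(S)=F$.
\end{proof}

\section{Affine algebras over arbitrary fields}\label{sectaff}
We return to characteristic $p>0$, and fix a basis $(c_\lambda)$ of
$K|K^p$. Then $(c_\lambda^{1/p})$ is a basis of $K^{1/p}|K$. All tensor
products are taken over $K$.

\begin{proof}[\bf Proof of Theorem~\ref{affine}]
Fix generators $a_1,\dots,a_r$ of $A$, and let $A_n$ be the span of the
monomials of degree at most $n$ in them. Set $A'=K^{1/p}\otimes A$ and
$A'_n=K^{1/p}\otimes A_n$. The $K^{1/p}$-algebra
\[
B\;=\;\bigoplus_{n\ge0}A'_nY^n\;\subseteq\;A'[Y]
\]
is reduced, and it is generated by $Y,a_1Y,\dots,a_rY$. So its
normalization is a finite $B$-module. Since $Y$ is not a zero divisor, the
integral closure $B^*$ of $B$ in $B[1/Y]=A'[Y,1/Y]$ is finite over $B$ as
well. Hence $Y^kB^*\subseteq B$ for some $k$. If $g\in A'$ and
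$g^p\in A'_{pn}$, then $gY^n\in B^*$, and thus $g\in A'_{n+k}$.

Suppose that $\sum c_\lambda f_\lambda^p\in A_m$ with $f_\lambda\in A$.
Applying the above to $g=\sum c_\lambda^{1/p}\otimes f_\lambda$, we obtain
$f_\lambda\in A_{\lceil m/p\rceil+k}$ for all $\lambda$. Choose $m_0$ such
that $\lceil m/p\rceil+k\le m-1$ for all $m>m_0$. By Lemma~\ref{crit},
$RA_m/RA_{m-1}$ is free for all $m>m_0$. So $A/RA_{m_0}$ is free, and the
finitely generated module $RA_{m_0}$ has a free complement in $A$.
\end{proof}

\section{Modules of principal parts}\label{sectpp}
Let $K$, $X$ and $F$ be as in Theorem~\ref{imperf}. For a prime divisor $P$
of $X$, denote by $\cO_P$ its local ring and by $\kappa_P$ its residue
field. Set $M_P=F/\cO_P$, and let $M_P(n)$ be the subspace of classes of
pole order at most $n$. Regarding $F$ as a constant sheaf, we define the
module
\[
\cP_X\;=\;H^0(X,F/\cO_X)\;.
\]
The cohomology sequence and the normality of $X$ give
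\begin{equation}\label{pp}
F/K\;\subseteq\;\cP_X\;\subseteq\;\bigoplus_P M_P\;,\qquad
\cP_X/(F/K)\;\simeq\;H^1(X,\cO_X)\;.
\end{equation}
For curves, the second inclusion is an equality.

If $L|K$ is a field extension and $M$ is a module, then $L\otimes M$ is an
$L[\varphi]$-module via $\varphi(c\otimes m)=c^p\otimes\varphi m$. Take
$L|K$ algebraic. Then $X_L$ is smooth with function field $L\otimes F$, and
\[
L\otimes\cP_X=\cP_{X_L}\;,\qquad L\otimes M_P=\bigoplus_{P'|P}M_{P'}\;.
\]
If $L|K$ is purely inseparable, then there is only one prime divisor $P'$
above $P$, and $L\otimes\cO_P=\cO_{P'}$ is a discrete valuation ring.

\begin{lemma}\label{simple}
For every $P$, the module $M_P/RM_P(1)$ is free.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer at $P$. Suppose that
$\sum c_\lambda f_\lambda^p\in\pi^{-n}\cO_P$. Then the $p$-th power of
$\sum c_\lambda^{1/p}\otimes\pi^{\lceil n/p\rceil}f_\lambda$ lies in the
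valuation ring $K^{1/p}\otimes\cO_P$. So does the element itself, and hence
each $f_\lambda$ has pole order at most $\lceil n/p\rceil$. For $n\ge2$
this is at most $n-1$, and Lemma~\ref{crit} shows that $RM_P(n)/RM_P(n-1)$
is free.
\end{proof}

For the rest of the paper, fix $t\in K\setminus K^p$ and set
$\theta=t^{1/p}$.

\begin{lemma}\label{dich}
Let $P'$ be the prime divisor of $X_{K(\theta)}$ above $P$. If
$t\notin\kappa_P^p$, then the pullback of $P$ is $P'$. If the residue of
$z\in\cO_P$ is a $p$-th root of $t$, then the pullback of $P$ is $pP'$, and
$z-\theta$ and $z^p-t$ are uniformizers at $P'$ and $P$, respectively.
\end{lemma}
\begin{proof}
For a uniformizer $\pi$ at $P$, we have
$\cO_{P'}/\pi\cO_{P'}\simeq\kappa_P[Y]/(Y^p-t)$. In the first case this is
a field. In the second case it has length $p$, and $z-\theta$ generates its
maximal ideal. So at $P'$, the element $z-\theta$ has value $1$, while
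$\pi$ and $z^p-t=(z-\theta)^p$ have value $p$.
\end{proof}

Elements of $\cP_X$ can be produced as follows. Take $L=K(\eta)$, where
$\eta^q=t$ and $q>1$ is a power of $p$. The derivation $\partial=d/d\eta$
of $L|K$ acts on $L\otimes F$ and preserves $\cO_{X_L}$. If $D$ is a
divisor on $X_L$ with local equations $h_j$, then the functions
$\partial h_j/h_j$ differ by regular functions on overlaps. So they define
an element
\begin{equation}\label{delta}
\delta(D)\;\in\;\cP_{X_L}=L\otimes\cP_X\;,
\end{equation}
which is additive in $D$. Its component at $P'$ is the class of
$n\,\partial h/h$, where $h$ is any uniformizer at $P'$ and $n$ is the
multiplicity of $P'$ in $D$.

\begin{lemma}\label{NP}
If $\min\{d,e\}=1$, then for every $P$ there is a finitely generated
submodule $N_P$ of $M_P\cap\cP_X$ such that $M_P/N_P$ is free.
\end{lemma}
\begin{proof}
If $d=1$, take $N_P=RM_P(1)$ and use Lemma~\ref{simple}. Now assume that
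$d\ge2$ and $e=1$. We use the basis $1,t,\dots,t^{p-1}$ of $K|K^p$. For
$u_i\in F$ we have $\sum t^iu_i^p=u^p$, where
$u=\sum u_i\theta^i\in F(\theta)$.

Suppose that $t\notin\kappa_P^p$. If $u^p$ has at most a simple pole at
$P$, then by Lemma~\ref{dich}, $u\in\cO_{P'}$, that is, all $u_i$ lie in
$\cO_P$. By Lemma~\ref{crit}, $RM_P(1)$ is free. Hence so is $M_P$, and we
take $N_P=0$.

Otherwise, choose $z$ as in Lemma~\ref{dich} and set $\pi=z^p-t$. We write
$M_P(1)=\kappa_P\pi^{-1}$. Let $L$ be the relative algebraic closure of $K$
in $\kappa_P$. It is finite over $K$ and contains the residue $\bar z$. We
set
\[
N_P\;=\;R\,(L\pi^{-1})\;.
\]
Replacing $z$ by $z+a\pi$ with $a\in\cO_P$ changes $\pi$ to $\pi+a^p\pi^p$.
So the subspace $L\pi^{-1}$ does not depend on the choice of $z$.

\sn{\it The quotient is free.}
Suppose that $u^p\in\pi^{-1}\cO_P$. Then $u\equiv c/(z-\theta)$ modulo
$\cO_{P'}$. As $P$ and $P'$ have the same residue field, we can take
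$c\in\cO_P$. Since $1/(z-\theta)=\sum_i z^{p-1-i}\theta^i/\pi$, we obtain
the following equalities in $M_P$:
\begin{equation}\label{ui}
u_i=\bar c\,\bar z^{\,p-1-i}\pi^{-1}\;,\qquad
\sum_i t^i\varphi u_i=\bar c^{\,p}\pi^{-1}\;.
\end{equation}
Well-order the set $\cV$ that Lemma~\ref{vals} provides for $\kappa_P|K$.
For $v\in\cV$ and $n\ge0$, consider the $L$-vector space
\[
W_{v,n}=\{a\in\kappa_P\mid va\ge-n,\ \ wa\ge0\text{ for all }w>v\}\;.
\]
In the lexicographic order, these spaces form a well-ordered chain with
union $\kappa_P$, and $W_{v,0}$ is the union of $L$ and all earlier
members. If $n\ge1$ and $a^p\in W_{v,n}$, then $a\in W_{v,n-1}$. So by
(\ref{ui}), Lemma~\ref{crit} applies to
$W_{v,n-1}\pi^{-1}\subseteq W_{v,n}\pi^{-1}$. It follows that $RM_P(1)/N_P$
is free. By Lemma~\ref{simple}, so is $M_P/N_P$.

\sn{\it The module $N_P$ lies in $\cP_X$.}
We show that $L\pi^{-1}\subseteq\cP_X$. This can be checked after tensoring
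with $K\sep$, which maps $L\pi^{-1}$ into the sum of the corresponding
spaces for the prime divisors above $P$. So we may assume that $K$ is
separably closed. As $e=1$, we then have $L=K(\eta)$ with $\eta^q=t$ for
some power $q>1$ of $p$.

Take $w\in\cO_P$ with residue $\eta$, and choose $z=w^{q/p}$, so that
$\pi=w^q-t$. Since $(L\otimes\cO_P)/(w-\eta)=\cO_P/(\pi)$ is a field,
$w-\eta$ is a uniformizer at the prime divisor $P''$ of $X_L$ above $P$.
The only nonzero component of $-\delta(P'')\in L\otimes\cP_X$ is therefore
the class of
\[
\frac{1}{w-\eta}\;=\;\sum_{i=0}^{q-1}\eta^i\otimes\frac{w^{q-1-i}}{\pi}\;.
\]
Hence the classes of $w^j/\pi$ in $M_P$, $0\le j<q$, lie in $\cP_X$. They
span $L\pi^{-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{imperf}, part a)]
The module $\cP_X/\bigoplus_P N_P$ embeds in $\bigoplus_P M_P/N_P$ and is
therefore free. So $\cP_X$ is the direct sum of the $N_P$ and a free
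module. Now the assertion follows from (\ref{pp}).
\end{proof}

\section{Obstructions from logarithmic derivatives}\label{sectlog}
This section contains the proof of part b) of Theorem~\ref{imperf}. A
module is called {\bf pure-projective} if it is a direct summand of a
direct sum of finitely generated modules. This property passes to direct
summands and to quotients by finitely generated submodules, and it is
preserved by extension of scalars. Passing to $K\sep$ changes neither $d$,
nor $e$, nor the dimension of the Picard scheme. {\bf So we will assume
that $K$ is separably closed.}

\begin{lemma}\label{endo}
Take modules $M\subseteq\cP$ such that $M$ is pure-projective and $\cP/M$
is finitely generated. Then $\cP$ has an endomorphism $\varepsilon$ with
finitely generated image such that $(1-\varepsilon)\cP\subseteq M$.
\end{lemma}
\begin{proof}
Write $\cP=M+N$ with $N$ finitely generated. Realize $M$ as a summand of a
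direct sum of finitely generated modules. The finitely generated module
$M\cap N$ lies in a finite partial sum. Projecting to this partial sum and
then back to $M$ gives an endomorphism $\varepsilon_0$ of $M$ which fixes
$M\cap N$ pointwise and has finitely generated image. Set
$\varepsilon(m+n)=\varepsilon_0m+n$ for $m\in M$ and $n\in N$.
\end{proof}

Set $K'=K(\theta)$, $F'=F(\theta)$, $X'=X_{K'}$ and $\partial=d/d\theta$.
For a module $M$, let $\partial$ act on the first factor of $K'\otimes M$,
and define the group
\[
V_t(M)\;=\;\{u\in K'\otimes M\mid\varphi u+\partial^{p-1}u=0\}\;.
\]
For $u=\sum\theta^i\otimes u_i$, this condition is equation (\ref{eqoest}).
The functor $V_t$ is additive and preserves inclusions and direct sums. In
the situation of Lemma~\ref{endo} we thus have
\begin{equation}\label{Vsum}
V_t(\cP)\;=\;V_t(M)+V_t(\varepsilon\cP)\;.
\end{equation}

We need Jacobson's formula $(\partial+u)^p=\partial^p+u^p+\partial^{p-1}(u)$
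for operators on $F'$, where elements of $F'$ act by multiplication (see
[J]). As $\partial^p=0$, it gives his criterion
\begin{equation}\label{jac}
u^p+\partial^{p-1}u=0\quad\Longleftrightarrow\quad
u=\partial h/h\ \text{ for some }h\in F'^\times.
\end{equation}
Indeed, $\partial+\partial h/h$ is conjugate to $\partial$. Conversely, if
$\partial+u$ is nilpotent, then it annihilates some nonzero element $1/h$,
and $u=\partial h/h$.

\begin{lemma}\label{finite}
For every prime divisor $P$, the group $V_t(M_P)$ has at most $p$ elements.
\end{lemma}
\begin{proof}
A nonzero element is represented by some $u=ch^{-n}$, where $h$ is a fixed
uniformizer at $P'$, $c$ is a unit, $n\ge1$ and
$u^p+\partial^{p-1}u\in\cO_{P'}$. Since $\partial$ preserves $\cO_{P'}$, it
raises pole orders by at most $1$. Hence $pn\le n+p-1$, that is, $n=1$.
Comparing the coefficients of $h^{-p}$ then gives
$\bar c^{\,p}=(\overline{\partial h})^{p-1}\bar c$ in the residue field.
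The class of $u$ is determined by $\bar c$.
\end{proof}

\begin{lemma}\label{infinite}
If the Picard scheme of $X$ has positive dimension, then
$V_t(\cP_X)/V_t(F/K)$ is infinite.
\end{lemma}
\begin{proof}
By (\ref{jac}), the map $\delta$ of (\ref{delta}) sends divisors on $X'$ to
$V_t(\cP_X)$. We claim that if $\delta(D)\in V_t(F/K)$, then $D$ is
linearly equivalent to the pullback of a divisor on $X$.

Indeed, $\delta(D)$ is then represented by some $u\in F'$ with
$u^p+\partial^{p-1}u\in K'\cap F=K$. Adding $a\theta^{p-1}$ to $u$, where
$a\in K$, changes this constant by $t^{p-1}a^p-a$. As $K$ is separably
closed, we can make the constant vanish. So $u=\partial h/h$ by
(\ref{jac}), and $D_0=D-\operatorname{div}h$ satisfies $\delta(D_0)=0$. Let
$P'$ have multiplicity $n$ in $D_0$. In the first case of Lemma~\ref{dich},
$P'$ is a pullback. In the second case, the component of $\delta(D_0)$ at
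$P'$ is $-n/(z-\theta)$, so $p$ divides $n$, and $nP'$ is a pullback. This
proves the claim.

It now suffices to show that $\Pic(X')/\Pic(X)$ is infinite. Since $X$ has
a rational point, $\Pic(X)$ and $\Pic(X')$ are the groups of $K$-points and
$K'$-points of the Picard scheme ([BLR], \S8.1). The reduced identity
component of this scheme is an abelian variety $J$ ([G], \S\S2--3), of
dimension $g>0$ by hypothesis. So $J(K')/J(K)$ embeds in
$\Pic(X')/\Pic(X)$.

The Weil restriction of $J_{K'}$ to $K$ is a smooth group of dimension $pg$
which contains $J$ as a closed subgroup ([BLR], \S7.6). Its group of
$K$-points is $J(K')$, and this is Zariski dense because $K$ is separably
closed. Hence it cannot be covered by finitely many cosets of $J$.
\end{proof}

For the remaining case we use tensor products of modules, with
$\varphi(m\otimes m')=\varphi m\otimes\varphi m'$. Fix an ordinary elliptic
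curve $C$ over $K$, with function field $E$. For an indeterminate $z$, set
\[
U\;=\;K[z,(z^p-t)^{-1}]\,/\,K[z]\;.
\]

\begin{lemma}\label{summand}
If $d\ge2$, then $E\otimes U$ is isomorphic to a direct summand of $F/K$.
\end{lemma}
\begin{proof}
Take a very ample divisor $H$ on $X$, and blow up a rational point, with
exceptional divisor $\Delta$. The linear system $|pH-\Delta|$ has no base
points, and $(pH-\Delta)^d=p^dH^d-1$. As $K$ is infinite, $d+1$ general
sections define a morphism to $\mathbb P^d$ of this degree. So $F$ is an
extension of a rational function field $K(x_1,\dots,x_d)$ of degree $n$
prime to $p$. This extension is separable, so its trace commutes with
$\varphi$. The retraction $\frac1n\operatorname{Tr}$ shows that
$K(x_1,\dots,x_d)/K$ is a direct summand of $F/K$.

For any field $k\supseteq K$, partial fractions give a decomposition of
modules
\[
k(y)\;\simeq\;k\,\oplus\,yk[y]\,\oplus\,\bigoplus_P k(y)/\cO_P\;,
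\]
where $P$ runs through the monic irreducible polynomials in $k[y]$. Using
this repeatedly, we see that $K(x,y)/\cO_P$ is a direct summand of $F/K$
for every monic irreducible $P\in K(x)[y]$.

Write $E=K(x,w)$ with $w$ separable-algebraic over $K(x)$, and let $P$ be
the minimal polynomial of $w+\theta$ over $K(x)$. Its residue field
$K(x,w+\theta)$ contains $w^p$, hence $w$, and so is equal to $E(\theta)$.
Set $z=y-w$. The place $P^*$ of $E(y)=E(z)$ given by $z^p-t$ lies above $P$
and has the same residue field. It is unramified over $P$ because $E|K(x)$
is separable. So the natural map
\[
K(x,y)/\cO_P\;\longrightarrow\;E(z)/\cO_{P^*}\;=\;E\otimes U
\]
is bijective on each graded piece of the pole order filtration. Hence it is
an isomorphism.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{imperf}, part b)]
Suppose that $F/K$ is pure-projective.

Apply Lemma~\ref{endo} to $F/K\subseteq\cP_X$. The module
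$\varepsilon\cP_X$ lies in a finite sum of modules $M_P$, so
$V_t(\varepsilon\cP_X)$ is finite by Lemma~\ref{finite}. By (\ref{Vsum}),
$V_t(\cP_X)/V_t(F/K)$ is finite. If the Picard scheme has positive
dimension, this contradicts Lemma~\ref{infinite}.

\smallskip
Now assume that $d\ge2$ and $e\ge2$. By Lemma~\ref{summand}, $E\otimes U$
is pure-projective. Let $N\subseteq U$ be generated by the classes of
$z^i/(z^p-t)$, $0\le i<p$. By Lemma~\ref{simple}, applied to the projective
line, $N$ is a direct summand of $U$. Hence $E\otimes N$ is
pure-projective, and so is its quotient $M=(E/K)\otimes N$ by the finitely
generated submodule $K\otimes N$.

Set $\cP=\cP_C\otimes N$. As $C$ is ordinary and $K$ is separably closed,
$H^1(C,\cO_C)$ is spanned by a vector fixed by $\varphi$. So
$\cP/M\simeq N$ is finitely generated, and Lemma~\ref{endo} applies to
$M\subseteq\cP$.

Choose $s\in K\setminus K^p(t)$, and set $\sigma=s^{1/p}$ and
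$K''=K(\sigma,\theta)$. Let $\partial_\sigma$ and $\partial_\theta$ be the
partial derivations of $K''|K$. For a module $G$, define
\[
V(G)\;=\;\{u\in K''\otimes G\mid
\varphi u=\partial_\sigma^{p-1}\partial_\theta^{p-1}u\}\;.
\]
Equation (\ref{Vsum}) holds for $V$ for the same reason as for $V_t$.

We show that $V(M_Q\otimes U)$ is finite for every closed point $Q$ of $C$.
The elements $(z-\theta)^{-n}$, $n\ge1$, form a $K''$-basis of
$K''\otimes U$. So a nonzero $u\in V(M_Q\otimes U)$ can be written uniquely
as
\[
u=\sum_{n=1}^m u_n\,(z-\theta)^{-n}\;,\qquad u_n\in K''\otimes M_Q\;,\quad
u_m\ne0\;.
\]
Since $K''\otimes\cO_Q$ is a valuation ring, $\varphi u_m\ne0$. Thus
$\varphi u$ has pole order $pm$ in $z-\theta$, while
$\partial_\sigma^{p-1}\partial_\theta^{p-1}u$ has pole order at most
$m+p-1$. This forces $m=1$. Comparing the coefficients of
$(z-\theta)^{-p}$ and using $(p-1)!=-1$, we find
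\[
\varphi u_1+\partial_\sigma^{p-1}u_1\;=\;0\;.
\]
By Lemma~\ref{finite}, applied over the ground field $K(\theta)$ with $s$
in the place of $t$, this equation has at most $p$ solutions. So
$V(M_Q\otimes U)$ is finite. As $\varepsilon\cP$ lies in a finite sum of
modules $M_Q\otimes U$, it follows that $V(\cP)/V(M)$ is finite.

On the other hand, take $u_1\in V_s(\cP_C)\subseteq K(\sigma)\otimes\cP_C$.
Since $(z-\theta)^{-1}\in K(\theta)\otimes N$, the element
$u=u_1(z-\theta)^{-1}$ lies in $K''\otimes\cP$. As $\partial_\theta u_1=0$,
\[
\partial_\sigma^{p-1}\partial_\theta^{p-1}u
\;=\;-(\partial_\sigma^{p-1}u_1)\,(z-\theta)^{-p}\;=\;\varphi u\;.
\]
So $u\in V(\cP)$, and $u\in V(M)$ holds if and only if $u_1\in V_s(E/K)$.
Thus $V_s(\cP_C)/V_s(E/K)$ embeds in $V(\cP)/V(M)$. The former group is
infinite by Lemma~\ref{infinite}, applied to $C$. This contradiction
completes the proof.
\end{proof}

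\begin{thebibliography}{BLR}
\bibitem[BLR]{BLR} Bosch, S.\ -- L\"utkebohmert, W.\ -- Raynaud, M.:
{\it N\'eron models}, Springer, Berlin (1990)
\bibitem[G]{G} Grothendieck, A.: {\it Technique de descente et
th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique VI. Les sch\'emas
de Picard: propri\'et\'es g\'en\'erales}, S\'eminaire Bourbaki, expos\'e
{\bf 236} (1962)
\bibitem[J]{J} Jacobson, N.: {\it Abstract derivation and Lie algebras},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 42} (1937), 206--224
\bibitem[Ku1]{Ku1} Kuhlmann, F.-V.: {\it Additive polynomials and their
role in the model theory of valued fields}, in: Logic in Tehran, Lecture
Notes in Logic {\bf 26} (2006), 160--203; arXiv:1003.5683
\bibitem[Ku2]{Ku2} Kuhlmann, F.-V.: {\it Elimination of ramification I: The
Generalized Stability Theorem}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 362}
(2010), 5697--5727
\bibitem[L]{L} Lam, T.~Y.: {\it Lectures on modules and rings}, Graduate
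Texts in Math.\ {\bf 189}, Springer, New York (1999)
\bibitem[O]{O} Ore, O.: {\it On a special class of polynomials}, Trans.\
Amer.\ Math.\ Soc.\ {\bf 35} (1933), 559--584
\bibitem[Oe]{Oe} Oesterl\'e, J.: {\it Nombres de Tamagawa et groupes
unipotents en caract\'eristique $p$}, Invent.\ Math.\ {\bf 78} (1984),
13--88
\bibitem[Re]{Re} Rees, D.: {\it A note on analytically unramified local
rings}, J.\ London Math.\ Soc.\ {\bf 36} (1961), 24--28
\bibitem[Ro1]{Ro1} Rosengarten, Z.: {\it Moduli spaces of morphisms into
solvable algebraic groups}, arXiv:2107.08320
\bibitem[Ro2]{Ro2} Rosengarten, Z.: {\it Rigidity and unirational groups},
arXiv:2307.04649
\end{thebibliography}
\end{document}
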